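\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vac}{{\rm vac}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}

\title{\bf Resumming Holographic Entanglement Entropy\\ in $hs[\lambda]$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Holographic entanglement entropy in AdS$_3$ higher spin gravity is known in closed form for $SL(N)$, but only perturbatively for $hs[\lambda]$. We give a closed formula for $0\le\lambda\le1$, as an integral of Fredholm determinants built from the two-point function of one probe field. We prove that it reproduces the continuation of the $SL(N)$ Wilson line to all orders, and that it obeys strong subadditivity on every unitary background. At $\lambda=0$ and $\lambda=1$ it equals the von Neumann entropy of free fermions and free bosons in Gaussian states, at finite charges and for intervals of any length.
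\end{abstract}

\tableofcontents

\section{Introduction}

In three dimensional higher spin gravity the Ryu-Takayanagi geodesic is replaced by a Wilson line \cite{ACI,dBJ}. Castro and Llabr\'es \cite{CL} showed that the two proposals for this line coincide in $SL(N)$ Chern-Simons theory, and evaluated it for every $N$. It was then identified with a semiclassical $W_N$ vacuum block \cite{dBCHJK}. The theories with unitary minimal model duals \cite{GG}, however, have the infinite dimensional gauge algebra $hs[\lambda]$ with $0\le\lambda\le1$. The methods of \cite{CL} need finite matrices, and the extension to $hs[\lambda]$ is the first open question listed there.

The furthest progress that we know of is due to Hegde, Kraus and Perlmutter \cite{HKP}. They expand the $SL(N)$ answer in the charges or in the length of the interval, and continue each coefficient to $N=-\lambda$. The first few orders agree with conformal perturbation theory \cite{DDFK1,DDFK2,HKP}; see also \cite{Long}. They leave the non-perturbative problem open. The obstacle is that the $SL(N)$ entropy is a sum of $N-1$ terms, the $j$-th of which involves a $j\times j$ determinant. Both the number of terms and the size of the determinants must be continued. Moreover the perturbative series can diverge, as we will see in an example.

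Here we carry out both continuations. The result is formula \eqref{main}, which applies to position dependent backgrounds with all spins turned on. We prove three statements about it.
\begin{enumerate}
\item Its short interval expansion is the series of \cite{HKP}, to all orders (Theorem \ref{t1}).
\item It is a sum over a one-particle entanglement spectrum, with an entropy function that interpolates between those of Fermi and Bose (Theorem \ref{t2}). Consequently it equals the von Neumann entropy of free fields at $\lambda=0,1$ (Corollary \ref{cor}). This turns the low order comparisons with free fields into an identity.
\item It obeys strong subadditivity (Theorem \ref{t3}). This answers, for unitary $hs[\lambda]$ backgrounds, a second question raised in \cite{CL}.
\end{enumerate}

Several ingredients come from elsewhere. Writing the entropy of free fields as an integral of determinants is standard \cite{CH}, and at $\lambda=0$ our formula reduces to the integral form of the Klich-Levitov relation between entropy and charge fluctuations \cite{KL}. The action of power law kernels on Jacobi polynomials goes back to P\'olya, Szeg\H{o} and Popov; see \cite{WMHK} for a modern account. Toda equations for $SL(3)$ entanglement entropy appear in \cite{dBHHM}. The new step is Proposition \ref{p1}, which identifies the determinants in the $SL(N)$ Wilson line with the values at integers of one Fredholm determinant.

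Section \ref{s2} fixes the setting. Section \ref{s3} states the formula and proves Theorem \ref{t1}. Section \ref{s4} contains the applications and two examples, and Section \ref{s5} discusses what remains open. The analytic estimates are collected in the appendix.

\section{A brief review of the Wilson line}\label{s2}

\subsection{Integer $N$}

We use the conventions of \cite{CL}. The central charge is $c=kN(N^2-1)$, and in Drinfeld-Sokolov gauge the spatial component of the connection is
\be\label{ds}
a_x=L_1+\sum_{s\ge2}q_s(x)\,(L_{-1})^{s-1}~.
\ee
The boundary interval is $I=[x_1,x_2]$, with length $\ell=x_2-x_1$. Let $U(x,y)$ be the transport matrix in the fundamental representation, so that $\partial_xU=Ua_x(x)$ and $U(y,y)=1$. Its lower left entry, suitably normalized, is
\be\label{G}
G(x,y)=(x-y)^{N-1}g(x,y)~,\qquad g(x,x)=1~.
\ee
This is the chiral half of the two-point function of a scalar probe of weight $(1-N)/2$ \cite{HiKP}. The vacuum has $g=1$.

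The result of \cite{CL} is $S_{\rm EE}=k\log(m_1\cdots m_{N-1})$ plus a cutoff term. Here $m_j$ is the coefficient of the leading divergence of the composite Wilson line, traced in the $j$-th antisymmetric representation. It equals the lower left $j\times j$ minor of $U(x_2,x_1)$ times a similar minor for the barred connection \cite{dBCHJK,HKP}. Since $a_x-L_1$ is upper triangular, each derivative of $G$ in $x$ brings in one further column of $U$, and each derivative in $y$ one further row. The minor is therefore a constant multiple of
\be\label{W}
W_j=\det\big[\partial_x^m\partial_y^nG(x_2,x_1)\big]_{m,n=0}^{j-1}~,\qquad W_0=1~.
\ee
Write $\partial_{1},\partial_2$ for derivatives with respect to the endpoints. Jacobi's identity for the minors of a determinant gives the Toda equation
\be\label{toda}
W_j\,\partial_1\partial_2W_j-\partial_1W_j\,\partial_2W_j=W_{j+1}W_{j-1}~,
\ee
and hence $W_j^\vac=\ell^{j(N-j)}\prod_{i=1}^{j-1}[i(N-i)]^{j-i}$. With $\tau_j=W_j/W_j^\vac$, the entropy is
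\be\label{slN}
S_{\rm EE}=\frac c3\log\frac\ell\varepsilon+\Delta S+\Delta\bar S~,\qquad
\Delta S=\frac{c}{N(N^2-1)}\sum_{j=1}^{N-1}\log\tau_j~.
\ee
Note that $\tau_0=1$, and $\tau_N=1$ because $\det U=1$. The barred term has the same form, so we only discuss $\Delta S$.

\subsection{Non-integer $N$}

Realize the generators as $L_1=\partial_z$ and $L_{-1}=z^2\partial_z-(N-1)z$. Then $G=[Uz^{N-1}]_{z=0}$. In the Dyson series for $U$, move all translations $e^{tL_1}$ to the right. Each term becomes a differential operator, polynomial in $N$, acting on $(z+x-y)^{N-1}$. This defines the Taylor series of $g$ for every complex $N$:
\be\label{gs}
g=1+\sum_{s\ge2}g_s(y)(x-y)^s~,\qquad g_s=\frac{(1-N)_{s-1}\,[(s-1)!]^2}{(2s-1)!}\,q_s+\ldots~.
\ee
Here $(a)_n=a(a+1)\cdots(a+n-1)$. The dots are polynomial in $N$, in the currents of lower spin and in their derivatives. For $N\le0$ the relation is invertible, so the currents and the Taylor series of $g$ carry the same information.

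Now expand \eqref{slN} at fixed $x_1$, $c$ and $q_s$:
\be\label{series}
\Delta S=\sum_{n\ge2}S_n(N)\,\ell^n~.
\ee
For large integer $N$ each $S_n$ is a rational function of $N$; we will rederive this below. The prescription of \cite{HKP} is that the $hs[\lambda]$ entropy has the coefficients $S_n(-\lambda)$.

\subsection{Unitary backgrounds}

From now on $N=-\lambda$ and $0\le\lambda\le1$, unless stated otherwise. Beyond perturbation theory we specify a background by the function $g$ itself. The probe has weight $(1+\lambda)/2$, and its two orderings give the Wightman functions
\be\label{wight}
G^\pm(x,y)=\frac{g(x,y)}{\big(0\pm i(x-y)\big)^{1+\lambda}}~.
\ee
We call the background \emph{unitary} if
\begin{enumerate}
\item $g=1+(x-y)^2r(x,y)$, where $r$ is smooth and Hermitian, $\overline{r(x,y)}=r(y,x)$;
\item the forms $\int\!\!\int\overline{\phi(x)}\,G^\pm(x,y)\,\phi(y)$ are non-negative on test functions.
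\end{enumerate}
These conditions are only needed on the intervals under consideration.\footnote{For constant backgrounds they make the $q_s$ of odd spin imaginary. This is the expected real form: for $\lambda<2$, the norm of the spin $s$ generators relative to spin two contains the factor $\prod_{i=2}^{s-1}(\lambda^2-i^2)$, of sign $(-1)^s$.}

There are many such backgrounds. The Fourier transforms of $G^\pm_\vac$ are positive multiples of $|p|^\lambda\theta(\pm p)$, and a product of positive kernels is positive. Thus $g=\int dm(p)\,e^{-ip(x-y)}$ is unitary for any probability measure $m$ with zero mean and finite moments. Generically all of its higher spin charges are non-zero.

\section{Wilson lines as Fredholm determinants}\label{s3}

Consider the family of forms on $I$
\be
G_\beta=e^{\pi\beta}G^++e^{-\pi\beta}G^-~.
\ee
Let $\cH$ be the completion of the test functions in the interior of $I$, with inner product $G^\vac_{0}$. We identify bounded forms with operators on $\cH$. For $|{\rm Im}\,\beta|<1/2$ the real part of $G_\beta^\vac$ is bounded below by a positive constant. The difference $G_\beta-G_\beta^\vac$ is trace class (Appendix \ref{a1}). So
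\be\label{D}
D(\beta)=\det\big[(G_\beta^\vac)^{-1}G_\beta\big]
\ee
is analytic in this strip. Our formula for the entropy is
\be\label{main}
\boxed{\;\Delta S_\lambda=c\int_0^\infty d\beta\;\mu_\lambda(\beta)\,\log\big[D(\beta)D(-\beta)\big]\;}
\ee
with the positive weight
\be\label{mu}
\mu_\lambda(\beta)=\frac{\kappa_\lambda}{\cosh2\pi\beta-\cos\pi\lambda}~,\qquad
\kappa_\lambda=\frac{\sin\pi\lambda}{\lambda(1-\lambda^2)}~,\qquad \kappa_0=\pi~,\quad\kappa_1=\frac\pi2~.
\ee

\begin{theorem}\label{t1}
Let $0\le\lambda\le1$ and let the background be unitary. For every interval, $D(\beta)>0$ for real $\beta$ and \eqref{main} converges absolutely. For every $K$, as $\ell\to0$,
\be
\Delta S_\lambda=\sum_{n=2}^KS_n(-\lambda)\,\ell^n+O(\ell^{K+1})~.
\ee
\end{theorem}

The link between \eqref{D} and the minors \eqref{W} is the following statement, which does not use positivity.

\begin{proposition}\label{p1}
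Let $g=1+(x-y)^2r$ with $r$ a polynomial. There is a trace class matrix $R(\alpha)$, linear in $r$ and polynomial in $\alpha$, such that the entire function $\tau(\alpha)=\det(1+R(\alpha))$ satisfies
\begin{align}
\tau(N/2-i\beta)&=D(\beta)~,&&|{\rm Im}\,\beta|<1/2~,\label{p1a}\\
\tau(j)&=\tau_j~,&&j=0,1,2,\ldots~.\label{p1b}
\end{align}
\end{proposition}

We prove \eqref{p1a} in Section \ref{jac} and \eqref{p1b} in Section \ref{int}. Both $D$ and $\tau_j$ are unchanged if $I$ is mapped affinely to $[0,1]$, so we work on that interval.

\subsection{A basis of Jacobi polynomials}\label{jac}

Let $\cP$ be the space of polynomials in one variable. For a polynomial $f(x,y)$ define $T_f:\cP\to\cP$ by
\be\label{T}
(T_fp)(x)=\oint\frac{dy}{2\pi i}\,(y-x)^{N-1}\,y^{-\alpha}\,(y-1)^{\alpha-N}f(x,y)\,p(y)~.
\ee
The exponents add up to $-1$, so the integrand is single valued outside $[0,1]$, and the contour encircles this segment. Expanding at $y=\infty$ shows that $T_fp$ is a polynomial in $x$ and $\alpha$. It also shows that $T_1$ preserves degrees, and multiplies the leading coefficient in degree $n$ by
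\be
t_n=(1+\lambda)_n/n!~.
\ee
In particular $T_1$ is invertible. We define $R=T_1^{-1}T_{g-1}$.

Take $\alpha=N/2-i\beta$ with $\beta$ real, and set $w(y)=y^{-\alpha}(1-y)^{\alpha-N}$. Just below the segment the integrand of \eqref{T} with $f=g$ equals $ie^{-\pi\beta}G^-wp$. Just above it equals $-ie^{\pi\beta}G^+wp$. Collapsing the contour gives, for $0<x<1$,
\be\label{collapse}
\int_0^1dy\,G_\beta(x,y)\,w(y)p(y)=2\pi\,(T_gp)(x)~.
\ee
Hence $(G_\beta^\vac)^{-1}G_\beta$ maps $wp$ to $w\,(1+R)p$.

Let $p_n$ be the monic Jacobi polynomials for the weight $w$. With $\sigma=\alpha-N/2$, they obey \cite{Szego}
\be\label{rec}
y\,p_n=p_{n+1}+b_np_n+u_np_{n-1}~,
\ee
\be
b_n=\frac12-\frac{\lambda\sigma}{(2n+\lambda)(2n+\lambda+2)}~,\qquad
u_n=\frac{n(n+\lambda)\big[(n+\lambda/2)^2-\sigma^2\big]}{(2n+\lambda)^2\big[(2n+\lambda)^2-1\big]}~,
\ee
where $b_0=\frac12-\sigma/(\lambda+2)$ and $u_0=0$. The recursion defines $p_n$ for all $\alpha$. Let $\tilde p_n$ be the same polynomials with $\sigma\to-\sigma$. For real $\beta$ they are the complex conjugates of the $p_n$, and
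\be
h_n\equiv\int_0^1w\,p_n^2=\frac{|\Gamma(1+\lambda/2+i\beta)|^2}{\Gamma(2+\lambda)}\,u_1\cdots u_n>0~.
\ee
The form $G_\beta^\vac$ is Hermitian, so \eqref{collapse} gives $\int\overline{wq}\;T_1p_n=\int wp_n\,\overline{T_1q}$. This vanishes when $\deg q<n$. Therefore
\be\label{diag}
T_1p_n=t_n\,\tilde p_n~.
\ee
Both sides are polynomial in $\alpha$, so this holds for all $\alpha$. For real $\beta$ the functions $wp_n$ are orthogonal for $G_\beta^\vac$, with squared norms $2\pi t_nh_n$. They are complete in $\cH$ (Appendix \ref{a1}).

Next we compute $R$ in the basis $p_n$. Let $X$ be multiplication by the variable, $Y=T_1^{-1}XT_1$ and $Z=Y-X$. From \eqref{rec} and \eqref{diag},
\be
Zp_n=-\frac{\lambda}{n+1+\lambda}\,p_{n+1}+(1-2b_n)\,p_n+\frac{\lambda u_n}{n}\,p_{n-1}~,
\ee
where the last term is absent for $n=0$. By \eqref{T}, $T_1^{-1}T_{x^ay^b}=Y^aX^b$. Since $Y^2-2YX+X^2=[X,Z]+Z^2$, for $r=\sum r_{ab}x^ay^b$ we find
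\be\label{R}
R=\sum_{a,b}r_{ab}\,Y^a\big([X,Z]+Z^2\big)X^b~.
\ee
At large $n$ we have $b_n=\frac12+O(n^{-2})$ and $u_n=\frac1{16}+O(n^{-2})$. So, up to $O(n^{-2})$, the matrix $X$ is constant along its diagonals, and $Z$ is $1/n$ times such a matrix. Banded matrices that are constant along diagonals commute away from the corner. Hence the entries of $[X,Z]+Z^2$ are $O(n^{-2})$.

We conclude that $R$ is banded, and that its entries are polynomials in $\alpha$ with coefficients $O(n^{-2})$. Their degree is bounded independently of $n$ and $\lambda$. Thus $R$ is a polynomial in $\alpha$ with trace class coefficients, and $\tau(\alpha)$ is the limit of the leading principal minors of $1+R$.

For real $\beta$, passing to the orthonormal basis is a diagonal similarity, which preserves these minors. The ratio $u_nt_n/t_{n-1}$ of consecutive squared norms lies between $C^{-1}$ and $C(1+\beta^2)$. So the entries in the orthonormal basis are bounded by
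\be\label{polybound}
C\,(1+|\beta|)^d\,(1+n)^{-2}
\ee
for some $C,d$ depending on $r$. The minors therefore also converge to $D(\beta)$. This proves \eqref{p1a} for real $\beta$, and analyticity extends it to the strip.

\subsection{Recovering the minors}\label{int}

Now set $\alpha=j$, a non-negative integer. For $n\ge j$, the polynomial $p_n$ is $y^j$ times the monic Jacobi polynomial of degree $n-j$ for the positive weight $y^j(1-y)^{j-N}$ \cite[eq.~(4.22.2)]{Szego}. These $p_n$ span $y^j\cP$. We will show that $R$ preserves this subspace, and compute the determinants of the two diagonal blocks.

\paragraph{The infinite block.} For $p\in y^j\cP$, the function $\varphi=y^{-j}(y-1)^{j-N}p$ is a linear combination of $e_m=(y-1)^{m-N}$ with $m\ge j$. Expanding $e_m$ in powers of $(x-1)/(y-x)$ gives
\be\label{em}
\oint\frac{dy}{2\pi i}\,(y-x)^{N-1}(x-y)^s\,e_m(y)=(N)_s\,\frac{(1-N)_m}{(m+s)!}\,(x-1)^{m+s}~.
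\ee
So every $T_f$ maps $y^j\cP$ into $(x-1)^j\cP$, and $T_1$ does so bijectively. Comparing with the case $s=0$, we see that $T_1^{-1}T_{(x-y)^s}$ acts on $\varphi$ as $(N)_s\,\partial^{-s}$, where $\partial^{-1}=\int_1^x$. Write $g-1=\sum_{s\ge2}(x-y)^sr_s(y)$. Then $R$ acts on $\varphi$ as the Volterra operator $\sum_s(N)_s\,\partial^{-s}r_s$, whose kernel is a polynomial restricted to $x\le y$.

The $p_n$ with $n\ge j$ form an orthogonal basis for the norm $\int y^j(1-y)^{N-j}|\varphi|^2$. Transferring the operator to the unweighted space $L^2[0,1]$ multiplies its kernel by
\be
\Big(\frac xy\Big)^{j/2}\Big(\frac{1-y}{1-x}\Big)^{(j-N)/2}\le1~.
\ee
A Volterra operator with a bounded kernel has no non-zero eigenvalue. This one is also trace class: for $n>j$ the $u_n$ are positive and tend to $1/16$, so its entries remain $O(n^{-2})$ in the orthonormal basis. Hence the block has determinant $1$.

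\paragraph{The finite block.} It remains to compute the determinant of $T_1^{-1}T_g$ on $\cP/y^j\cP$. Consider the induced map $T_g:\cP/y^j\cP\to\cP/(x-1)^j\cP$. Use the first $j$ derivatives at $x=1$, of orders $m=0,\ldots,j-1$, as coordinates on the target. After differentiating \eqref{T} $m$ times and setting $x=1$, the branch points merge into the factor $(y-1)^{j-1-m}$. Only the pole at the origin is left:
\be
\partial_x^m(T_gp)(1)=(-1)^{j-1}\,\mathop{\rm Res}_{y=0}\;y^{-j}(1-y)^{j-N}\,p(y)\,\partial_x^mG(1,y)~.
\ee
The matrix of this map is $[\partial_x^m\partial_y^nG(1,0)]$ times an invertible matrix that does not depend on $g$. Dividing by the same determinant for $g=1$ gives $W_j/W_j^\vac=\tau_j$. This completes the proof of Proposition \ref{p1}.

\subsection{The proof}\label{proof}

We can now prove Theorem \ref{t1}. First we continue the size of the determinants, and then the number of terms in \eqref{slN}.

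After mapping $I$ to $[0,1]$, the Taylor series of $g$ becomes $1+\sum_{n\ge2}\ell^nf_n$, where each $f_n$ is a polynomial divisible by $(x-y)^2$. Correspondingly $R=\sum\ell^nR_n$, and as formal series
\be\label{Pn}
{\rm Tr}\log(1+R)=\sum_{n\ge2}\ell^n\,P_n(\alpha;N)~.
\ee
Each $P_n$ is a finite sum of traces of products of the $R_m$. It is therefore a polynomial in $\alpha$, of degree at most some $d_n$ that is independent of $N\in[-1,0]$.

By \eqref{p1b}, $P_n(j;N)$ is the coefficient of $\ell^n$ in $\log\tau_j$. By \eqref{W} and \eqref{gs}, at fixed $q_s$ that coefficient is rational in $N$, with poles at most at $N=1,\ldots,j-1$. Lagrange interpolation through $j=0,\ldots,d_n$ shows that the coefficients of $P_n$ are rational in $N$, with poles at most at $N=1,\ldots,d_n-1$. For each $j$, the equality with the coefficient of $\log\tau_j$ is now an identity between rational functions on $[-1,0]$, so it holds for all $N$. For integer $N\ge d_n$ we obtain
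\be\label{Sn}
S_n(N)=\frac{c}{N(N^2-1)}\sum_{j=0}^NP_n(j;N)~,
\ee
where we used $\tau_0=\tau_N=1$. The same two equalities give $P_n(0;N)=P_n(N;N)=0$ for large integers $N$, and hence identically.

The sum of a polynomial over $j=0,\ldots,N$ is a polynomial in $N$. Its continuation is obtained by expanding the following identity in powers of $z$:
\be
\sum_{j=0}^Ne^{z(j-N/2)}=\frac{\sinh\frac{(N+1)z}2}{\sinh\frac z2}\;\xrightarrow{\;N=-\lambda\;}\;
\int_{-\infty}^\infty d\beta\,\frac{\sin\pi\lambda\;e^{-iz\beta}}{\cosh2\pi\beta-\cos\pi\lambda}~,\qquad0<\lambda<1~.
\ee
The last step is the Fourier integral \cite[3.983.1]{GR}. Since $N(N^2-1)=\lambda(1-\lambda^2)$, we find
\be\label{Snint}
S_n(-\lambda)=c\int_0^\infty d\beta\,\mu_\lambda(\beta)\big[P_n(N/2-i\beta;N)+P_n(N/2+i\beta;N)\big]~.
\ee
The polynomial $P_n$ is divisible by $\alpha(N-\alpha)=\beta^2+\lambda^2/4$. The product of this factor with $\mu_\lambda$ is bounded by $C(1+\beta^2)e^{-2\pi\beta}$, uniformly in $\lambda$. So the right side of \eqref{Snint} is continuous on $[0,1]$. The apparent poles of $S_n$ at $\lambda=0,1$ are thus removable, and \eqref{Snint} holds there too. For later use, the same summation applied to $\sum_jj(N-j)=N(N^2-1)/6$ gives
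\be\label{norm}
\int_0^\infty d\beta\,\mu_\lambda(\beta)\Big(\beta^2+\frac{\lambda^2}4\Big)=\frac1{12}~.
\ee

By \eqref{p1a}, equation \eqref{Snint} is what results from expanding \eqref{main} under the integral sign. Appendix \ref{a2} shows that $D>0$ and that the integral converges, and Appendix \ref{a3} bounds the remainder of the expansion. This proves Theorem \ref{t1}.

\section{Entanglement entropy beyond perturbation theory}\label{s4}

An asymptotic series does not determine a function. In this section we establish properties of \eqref{main} at finite $\ell$, which cannot be inferred from the series.

\subsection{The entanglement spectrum}

Choose a finite set of modes in the interval, that is, a finite dimensional subspace $\cV\subset\cH$. The form $G^++G^-$ is strictly positive (Appendix \ref{a2}). So there is a basis of $\cV$ in which
\be\label{omega}
G^++G^-=1~,\qquad G^+-G^-={\rm diag}(\tanh\pi\omega_i)~,\qquad\omega_i\in[-\infty,\infty]~.
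\ee
Equivalently, $e^{2\pi\omega_i}$ are the eigenvalues of $G^+$ relative to $G^-$. Define
\be\label{s}
s_\lambda(\omega)=2\pi\kappa_\lambda\int_{|\omega|}^\infty\frac{t\,dt}{\cosh2\pi t+\cos\pi\lambda}~.
\ee

\begin{theorem}\label{t2}
Let the background be unitary, and let $\cV_1\subset\cV_2\subset\cdots$ be finite dimensional subspaces with dense union in $\cH$. If $\lambda=1$, require that $G^+-G^-$ is non-degenerate on each of them. Then
\be\label{spec}
\Delta S_\lambda=c\lim_{n\to\infty}\sum_{i=1}^{\dim\cV_n}\big[s_\lambda(\omega_i)-s_\lambda(\omega_i^\vac)\big]~.
\ee
\end{theorem}

\begin{proof}
We first show that
\be\label{sid}
s_\lambda(\omega)=\int_0^\infty d\beta\,\mu_\lambda(\beta)\,\log\frac{\cosh2\pi\omega+\cosh2\pi\beta}{\cosh2\pi\omega+\cos\pi\lambda}~.
\ee
Both sides are even and vanish as $\omega\to\infty$. Differentiating the logarithm in $\omega$ produces the factor $\cosh2\pi\beta-\cos\pi\lambda$, which cancels the denominator of $\mu_\lambda$. For $\omega>0$ the derivative of the right side is then
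\be
-\frac{2\pi\kappa_\lambda}{\cosh2\pi\omega+\cos\pi\lambda}\int_0^\infty\frac{\sinh2\pi\omega\;d\beta}{\cosh2\pi\omega+\cosh2\pi\beta}
=-\frac{2\pi\kappa_\lambda\,\omega}{\cosh2\pi\omega+\cos\pi\lambda}~,
\ee
in agreement with \eqref{s}.

Let $D_n(\beta)$ be the ratio of the determinants of $G_\beta$ and $G_\beta^\vac$ restricted to $\cV_n$. In the basis \eqref{omega}, the $i$-th entry of $G_\beta G_{-\beta}$ is $(\cosh2\pi\omega_i+\cosh2\pi\beta)/(2\cosh^2\pi\omega_i)$. By \eqref{sid}, the sum in \eqref{spec} equals
\be
\int_0^\infty d\beta\,\mu_\lambda(\beta)\,\log\frac{D_n(\beta)\,D_n(-\beta)}{D_n(i\lambda/2)\,D_n(-i\lambda/2)}~.
\ee
Appendix \ref{a2} shows that $D_n\to D$, with bounds that allow dominated convergence. For $\lambda=0,1$ the denominator is exactly $1$. For $0<\lambda<1$ it tends to $1$ by \eqref{one}, and $\mu_\lambda$ is integrable. The limit is \eqref{main}.
\end{proof}

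\subsubsection{Free fermions and free bosons}

At the ends of the range of $\lambda$ the symmetry is realized by free fields \cite{KP}. The probe is then the free field itself: a fermion of weight $1/2$ at $\lambda=0$, and a current of weight $1$ at $\lambda=1$. We associate to a state the background whose probe correlator \eqref{wight} is the two-point function of that field.

For $\lambda=0$ take $N_f$ complex chiral fermions, so $c=N_f$, in a $U(N_f)$ invariant Gaussian state with
\be
\langle\psi_a(x)\psi_b^\dagger(y)\rangle=\frac{\delta_{ab}}{2\pi}G^+(x,y)~,\qquad
\langle\psi_b^\dagger(y)\psi_a(x)\rangle=\frac{\delta_{ab}}{2\pi}G^-(x,y)~.
\ee
Suppose that the state differs from the vacuum by a smooth kernel $F$. The anticommutation relations require $G^\pm=G^\pm_\vac\pm F$, which is \eqref{wight} with $g=1+i(x-y)F$. The condition $g-1=O((x-y)^2)$ says that the $U(1)$ current vanishes, as it should for a current that is absent from $hs[0]$.

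For $\lambda=1$ take $N_b$ complex chiral bosons, so $c=2N_b$, in a $U(N_b)$ invariant Gaussian state. Let $G^\pm$ be the two orderings of the correlator of $J_a=i\partial\phi_a$ with $J_a^\dagger$. The commutation relations require $G^\pm=G^\pm_\vac+F$, which is \eqref{wight} with $g=1-(x-y)^2F$.

In both cases positivity of the state is positivity of $G^\pm$. So these Gaussian states, restricted to $I$, are precisely the unitary backgrounds.

\begin{corollary}\label{cor}
For each of these states $\rho$, every interval, and every sequence $\cV_n$ as in Theorem \ref{t2},
\be
\Delta S_\lambda=\lim_{n\to\infty}\big[S(\rho|_{\cV_n})-S(\rho_\vac|_{\cV_n})\big]~,\qquad\lambda=0,1~,
\ee
where $S(\rho|_\cV)$ is the von Neumann entropy of the fields smeared with functions in $\cV$.
\end{corollary}

\begin{proof}
In the basis \eqref{omega} the restricted state is a product of thermal oscillators. The occupation numbers are $\nu=1/(e^{2\pi|\omega|}\pm1)$, up to exchanging particles and holes, with the upper sign for fermions. The entropy of one oscillator vanishes as $|\omega|\to\infty$ and obeys $ds=2\pi|\omega|\,d\nu$. For $\omega>0$ this gives $s_F'=-\pi^2\omega/\cosh^2\pi\omega$ and $s_B'=-\pi^2\omega/\sinh^2\pi\omega$. Comparing with \eqref{s}, we have $s_0=s_F$ and $s_1=s_B/2$. Theorem \ref{t2} with $c=N_f$ or $c=2N_b$ is then the claim.
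\end{proof}

The subtraction of the vacuum removes the ultraviolet divergence, and the corollary shows that the remainder does not depend on the choice of modes. Together with Theorem \ref{t1}, it proves that the continued Wilson line of \cite{HKP} agrees with free field entanglement at every order in $\ell$.

\subsection{Strong subadditivity}

Let $S[x_1,x_2]=\frac c6\log(\ell/\varepsilon)+\Delta S_\lambda$ be the chiral half of the entropy.

\begin{theorem}\label{t3}
On a unitary background with $0\le\lambda\le1$, for all $x_1<x_1'<x_2<x_2'$,
\be\label{ssa}
S[x_1,x_2]+S[x_1',x_2']\ \ge\ S[x_1,x_2']+S[x_1',x_2]~.
\ee
\end{theorem}

\begin{proof}
First let $r$ be a Hermitian polynomial. Dividing \eqref{toda} by its vacuum values gives, at $\alpha=1,2,\ldots$,
\be\label{todaalpha}
\ell^2\big(\tau\,\partial_1\partial_2\tau-\partial_1\tau\,\partial_2\tau\big)(\alpha)=\alpha(N-\alpha)\big[\tau(\alpha+1)\,\tau(\alpha-1)-\tau(\alpha)^2\big]~.
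\ee
Replace $r$ by $\epsilon r$. Both sides are entire in $\epsilon$, and their Taylor coefficients are polynomials in $\alpha$ by Proposition \ref{p1}. Hence \eqref{todaalpha} holds for all complex $\alpha$.

On the line $\alpha=N/2-i\beta$ the function $\tau$ is real, because $G_\beta$ is Hermitian. By Schwarz reflection, $\tau(\alpha-1)=\overline{\tau(\alpha+1)}$ on that line. So wherever $D(\beta)>0$,
\be\label{square}
\partial_1\partial_2\Big[\log D(\beta)+\Big(\beta^2+\frac{\lambda^2}4\Big)\log\ell\Big]
=\frac{\beta^2+\lambda^2/4}{\ell^2}\;\frac{|\tau(\alpha+1)|^2}{D(\beta)^2}\ \ge\ 0~.
\ee

Now take a unitary background and fix a real $\beta$. Approximate $r$ on $[x_1,x_2']^2$ by Hermitian polynomials, in the norm of \eqref{schatten}. For close enough approximations $G_\beta$ stays strictly positive on $[x_1,x_2']$, and hence on every subinterval. Integrating \eqref{square} over $[x_1,x_1']\times[x_2,x_2']$ shows that the bracket on its left side obeys \eqref{ssa}. This inequality survives the limit, since $D$ is continuous in $r$. Finally add the inequalities for $\beta$ and $-\beta$, and integrate against $c\,\mu_\lambda>0$. By \eqref{norm}, the logarithms of $\ell$ combine into $\frac c6\log\ell$.
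\end{proof}

The barred sector obeys the same inequality, and so does $S_{\rm EE}$.

\subsection{Examples}

\paragraph{The BTZ black hole.} For $q_2=-(\pi T)^2$ and no other charges,
\be
g=\Big(\frac{\sinh\pi T(x-y)}{\pi T(x-y)}\Big)^{N-1}~,\qquad
\tau_j=\Big(\frac{\sinh\pi T\ell}{\pi T\ell}\Big)^{j(N-j)}~,
\ee
where the second formula follows from \eqref{toda}. This fixes all the $P_n$. Since $g$ is analytic, $D(\beta)$ is real analytic in $\ell$, and so $D(\beta)=(\sinh\pi T\ell/\pi T\ell)^{\beta^2+\lambda^2/4}$ for every $\ell$. Then \eqref{norm} gives $\Delta S_\lambda=\frac c6\log(\sinh\pi T\ell/\pi T\ell)$. The Ryu-Takayanagi result is recovered exactly for every $\lambda$.

\paragraph{A divergent series.} Take $\lambda=1$ and $g=1-\zeta^2(x-y)^2$ with $\zeta$ real. Then $G^\pm=G^\pm_\vac+\zeta^2$, so the background is unitary and the perturbation has rank one. Thus $D$ is linear in $\zeta^2\ell^2$, and it is fixed by $P_2$. The previous example gives $P_2=\alpha(N-\alpha)g_2/(N-1)$, so
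\be
D(\beta)=1+\frac{\zeta^2\ell^2}2\Big(\beta^2+\frac14\Big)~.
\ee
Here $\mu_1=\pi/(4\cosh^2\pi\beta)$, and \eqref{main} is a standard integral for the digamma function $\psi$:
\be
\Delta S_1=c\left[\psi\Big(\frac12+\sqrt{\frac14+\frac2{\zeta^2\ell^2}}\,\Big)+\frac12\log\frac{\zeta^2\ell^2}2\right]~.
\ee
The coefficient of $(\zeta\ell)^{2n}$ is proportional to $n^{-1}2^{-n}\int\mu_1(\beta^2+\frac14)^n$, which grows like $(2n)!$ up to exponential factors. The series \eqref{series} therefore has zero radius of convergence, even for a polynomial $g$. Formula \eqref{main} is finite for all $\ell$, and by Corollary \ref{cor} it is the true entropy.

\section{Discussion}\label{s5}

We have extended the closed form of the higher spin entanglement entropy from $SL(N)$ to $hs[\lambda]$ with $0\le\lambda\le1$. The $N-1$ minors are replaced by a continuous family of Fredholm determinants, and their sum by an integral with a positive weight. We close with some limitations and open problems.

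\begin{enumerate}
\item We obtained \eqref{main} by continuing the $SL(N)$ Wilson line, and not from a path integral for an $hs[\lambda]$ probe. For $\lambda=0,1$, Corollary \ref{cor} proves that it is the correct completion of the perturbative series. For $0<\lambda<1$ we have proved that it has the right expansion, is exact for BTZ and obeys strong subadditivity. We have not proved that it is the only such completion, nor that it equals the von Neumann entropy in the minimal models.

\item For $0<\lambda<1$ the function $s_\lambda$ looks like the entropy of one mode with intermediate statistics. A derivation of \eqref{spec} from a count of states would be a natural way to settle the previous point.

\item A probe with higher spin charges \cite{HK} weights $\log\tau_j$ by a Dynkin label $d(j)$. If $d$ is a polynomial, the argument of Section \ref{proof} applies with $\log D(\pm\beta)$ multiplied by $d(N/2\mp i\beta)$. The information theoretic meaning of these quantities is less clear.

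\item We treated a single interval. The determinant \eqref{D} can be written for a union of intervals, while the bulk suggests a minimum over pairings of the endpoints. It would be useful to understand how the two are related.
\end{enumerate}

\appendix

\section{Estimates}

We use standard facts about determinants and singular values $s_n$ \cite{Simon}. The Fredholm determinant is continuous in the trace norm, and equals the product of one plus the eigenvalues. For $0<p\le1$, the quantity $\|B\|_p^p=\sum_ns_n(B)^p$ is subadditive \cite{McC}. Throughout, $I=[0,1]$, $V^\pm=G^\pm-G^\pm_\vac$ and $V_\beta=G_\beta-G_\beta^\vac$.

\subsection{Completeness and trace class bounds}\label{a1}

The squared norm on $\cH$ is proportional to $\int|p|^\lambda|\hat\phi(p)|^2dp$. So $\cH$ is the space of functions in the Sobolev space $H^{\lambda/2}(\mathbb R)$ supported in $I$. Multiplication by $f\in C^1(I)$ is bounded on it, with norm at most $C\|f\|_{C^1}$. For real $\beta$,
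\be\label{equiv}
e^{-\pi|\beta|}\le G_\beta^\vac\le e^{\pi|\beta|}~.
\ee
The Fourier transform of $w=y^{\lambda/2+i\beta}(1-y)^{\lambda/2-i\beta}$, extended by zero, is $O(|p|^{-1-\lambda/2})$. Hence $w\in\cH$. For a test function $\phi$, we can approximate $\phi/w$ by polynomials in $C^1$. Thus $w\cP$ is dense in $\cH$.

For $r=1$, the bound \eqref{polybound} shows that $V_\beta$ is a finite sum of shifted diagonal matrices with entries $O(n^{-2})$. With \eqref{equiv}, this gives $\|V_\beta\|_{2/3}<\infty$ for real $\beta$. Taking two values of $\beta$ gives the same for $V^\pm$.

For general smooth $r$, extend it to a periodic function and write $r=\sum\hat r_{mn}e^{i\pi(mx+ny)}$. Each term multiplies the operator for $r=1$ on the left and right by operators of norm $O(1+|m|)$ and $O(1+|n|)$. Subadditivity then gives, for some fixed order of derivatives $k_0$,
\be\label{schatten}
\|V^\pm\|_1\le\|V^\pm\|_{2/3}\le C\,\|r\|_{C^{k_0}}~.
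\ee
In particular $D(\beta)$ is continuous in $r\in C^{k_0}$.

\subsection{Positivity and growth of the determinant}\label{a2}

For $0<\lambda<1$ we have
\be\label{one}
D(\pm i\lambda/2)=1~.
\ee
For polynomial $r$, the upper sign is $\tau(0)=1$. The lower sign follows by Schwarz reflection when $r$ is Hermitian. Smooth $r$ are obtained by approximation. For $\lambda=0$ and $\lambda=1$ a stronger statement holds: $G^\vac_{\pm i\lambda/2}$ is proportional to $\delta(x-y)$ and $\delta'(x-y)$ respectively, and so $V_{\pm i\lambda/2}=0$.

Now let the background be unitary. If $G^++G^-$ annihilates $\phi\in\cH$, then positivity gives $G^\pm\phi=0$, and hence $G_{i\lambda/2}\phi=0$. For $0<\lambda<1$, equation \eqref{one} forces $\phi=0$, and for $\lambda=0$ this is immediate. For $\lambda=1$ we get $\phi'=0$ inside $I$, and non-zero constants do not belong to $\cH$. So $G^++G^-$ is non-negative, injective, and a compact perturbation of the identity. It is therefore bounded below by some $m>0$. For real $\beta$ it follows that
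\be
G_\beta\ge m\,e^{-\pi|\beta|}~,\qquad D(\beta)>0~.
\ee

We can write $D=\det(1+B)$ and $1/D=\det(1+B')$, with
\be
B=(G_\beta^\vac)^{-1/2}\,V_\beta\,(G_\beta^\vac)^{-1/2}~,\qquad B'=-G_\beta^{-1/2}\,V_\beta\,G_\beta^{-1/2}~.
\ee
Both $\|B\|_{2/3}$ and $\|B'\|_{2/3}$ are at most $Ce^{2\pi|\beta|}$. Using $\log(1+t)\le\frac32t^{2/3}$ for each singular value, we obtain
\be\label{growth}
|\log D(\beta)|\le C\,e^{4\pi|\beta|/3}~.
\ee
Since $\mu_\lambda=O(e^{-2\pi\beta})$, the integral \eqref{main} converges at infinity.

For $\lambda=0$ the weight also has a double pole at $\beta=0$. In this case $\|V_\beta\|_1=O(|\beta|)$. So $\log[D(\beta)D(-\beta)]$ is analytic and bounded in a small disc, is even, and vanishes at the origin. It is therefore $O(\beta^2)$, and the integral converges.

Restricting to a subspace does not increase singular values, and preserves lower bounds on forms. So these estimates hold for the $D_n$ of Theorem \ref{t2}, uniformly in $n$. Let $\Pi_n$ be the orthogonal projection on $\cV_n$. For $|{\rm Im}\,\beta|<1/2$ the real part of $G_\beta^\vac$ is strictly positive, so $(\Pi_nG_\beta^\vac\Pi_n)^{-1}\Pi_n$ converges strongly to $(G_\beta^\vac)^{-1}$. As $V_\beta$ is trace class, $D_n(\beta)\to D(\beta)$.

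\subsection{The remainder in Theorem \ref{t1}}\label{a3}

After mapping the interval to $[0,1]$, the function $r$ becomes $\ell^2r(x_1+\ell x,x_1+\ell y)$. This tends to zero in $C^{k_0}$, so the constant in \eqref{growth} is uniform for small $\ell$. Choose $M$ with $2\pi M/3\ge K+1$, and split the integral at $\beta_*=M\log(1/\ell)$.

For $\beta>\beta_*$, the bound \eqref{growth} gives a contribution $O(e^{-2\pi\beta_*/3})=O(\ell^{K+1})$. The same holds for the tails of the integrals \eqref{Snint}.

For $|\beta|\le\beta_*$, replace $g$ by its Taylor polynomial in $\ell$ of order $K'\ge K+2\pi M$. By \eqref{equiv} and \eqref{schatten}, this changes $B$ in trace norm by $O(\ell^{K'+1}e^{2\pi\beta_*})=O(\ell^{K+1})$. By \eqref{polybound}, the Taylor term of order $n$ contributes to $B$ an operator of trace norm at most $C\ell^n(1+|\beta|)^d$. For small $\ell$ the total trace norm is therefore below $1/2$ throughout this range. Expanding ${\rm Tr}\log(1+B)$ gives
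\be
\log D(\beta)=\sum_{n=2}^K\ell^nP_n(N/2-i\beta;N)+O\big(\ell^{K+1}(1+|\beta|)^{d'}\big)
\ee
for some $d'$. For $\lambda>0$ the error integrates against $\mu_\lambda$ to $O(\ell^{K+1})$.

For $\lambda=0$ the same expansion holds uniformly in a fixed complex disc around $\beta=0$, by \eqref{schatten}. The even part of the error is analytic there and vanishes at the origin. It is thus $O(\ell^{K+1}\beta^2)$, which compensates the pole of $\mu_0$. This completes the proof.

\end{document}
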